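# Exact $1/f$ law for uniformly driven stick-slip lattices with a local memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davidsen and Schuster found in simulations that the Olami-Feder-Christensen model emits $1/f^\alpha$ noise, with $\alpha$ between 0.9 and 1.2, if each threshold makes a random step after every toppling. We prove a $1/f$ law for this interacting model in any dimension, for any dissipative coupling, and in every stationary state. (1) The exponent is exactly one, in a window that becomes arbitrarily wide as the step size decreases. (2) The amplitude is explicit and depends on the coupling only through the mean toppling rate. (3) The deviations from the law, summed over all octaves of the window, stay bounded. For local spectra and cross-spectra the bounds do not depend on the system size. For the total signal the law holds at each fixed size, even in the conservative model with open boundaries.

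---

The power that a stationary signal $X(t)$ carries between two frequencies is

$$P(f_1,f_2)=\int_{(f_1,f_2]}S(f)\,df ,\tag{1}$$

where $S$ is the two-sided power spectrum, understood as a measure. A spectrum $S(f)=A/f$ gives every octave the same power $A\ln2$. To establish $1/f$ noise in a model, one has to show this equipartition over an arbitrarily large number of octaves.

Such spectra are observed in very different systems [1], and self-organized criticality was proposed as their common cause [2]. The original sandpile does not have the required exponent [3]. Several variants do, when they are driven at one point or one end [4]. Davidsen and Schuster (DS) [5] obtained $1/f^\alpha$ noise with uniform driving. They let the thresholds of the Olami-Feder-Christensen (OFC) model [6] perform random walks. Their evidence was numerical, and their explanation neglected all interactions between sites.

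The analytical work since then concerns a single degree of freedom. It includes point processes with diffusing interevent times [7,8], their diffusion limits [9,10], one fluctuating threshold [11], and nonlinear functions of a Gaussian signal [12]. Spectra of the uniformly driven OFC lattice are still studied by simulation [13]. To our knowledge, no $1/f$ law has been derived for the DS model at any nonzero coupling.

In this paper, we prove such a law. The proof needs no factorization of correlations, no mixing assumption, and no smallness of the coupling.

Each of $N$ sites carries a stress $F_i\ge0$ and a threshold $\theta_i\in[0,F_u]$. All stresses grow at rate $v$. A site with $F_j\ge\theta_j$ topples: its stress is reset to zero, and each site $i$ receives $B_{ij}$ times the discharged stress. Here $B_{ij}\ge0$ and $B_{ii}=0$. Unstable sites topple in parallel, and avalanches take no time. After each toppling the threshold is updated,

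$$\theta_j\to\operatorname{fold}(\theta_j+\sigma\eta),\tag{2}$$

where $\eta$ is a new standard normal variable and "fold" denotes reflection at $0$ and $F_u$.

We assume that every site has at most $z$ neighbors, i.e., sites from which it receives stress, and that

$$u=\max_i\sum_{n\ge0}\sum_j(B^n)_{ij}<\infty .\tag{3}$$

The DS model has $B_{ij}=\beta$ for nearest neighbors on a cubic lattice with $N=L^d$ sites. For $\beta<1/2d$ one has $u\le1/(1-2d\beta)$, whatever the size and boundary conditions. For $\beta=1/2d$ and open boundaries, $u$ is finite and of order $L^2$.

Let $X_i(t)$ be the train of unit pulses at the topplings of site $i$, and let $\rho_i$ be its mean rate. We consider $X=\sum_iw_iX_i$ with real weights. The avalanche signal of DS has $w_i\equiv1$, and their local signal has a single nonzero weight. Define

$$A=\frac{v}{6F_u}\sum_iw_i^2\rho_i,\qquad P_0=\Big(\frac v{F_u}\sum_i|w_i|\Big)^2,\qquad f_-=\frac{v\sigma^2}{F_u^3},\qquad f_+=\frac v{2F_u}.\tag{4}$$

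**Theorem.** *Let $0<\sigma\le F_u/2$. Stationary states exist, and in each of them $2v/F_u\le\rho_i\le2uv/F_u$. For all $f_-\le f_1<f_2\le f_+$,*

$$P(f_1,f_2)=A\ln\frac{f_2}{f_1}+P_0\,R(f_1,f_2),\tag{5}$$

$$-C\Big(\frac{f_-}{f_1}\Big)^c\le R(f_1,f_2)\le C\Big[\Big(\frac{f_-}{f_1}\Big)^c+\Big(\frac{f_2}{f_+}\Big)^c+(u-1)^c\Big].\tag{6}$$

*Moreover, $P(0,f_-)\le CP_0$. The constants $C,c>0$ depend only on upper bounds for $u$ and $z$.*

The proof is given in the Appendix. The essential point is that the bound on $R$ does not grow with the width of the band. Divide the window into octaves, with remainders $R_k$. By Eq. (6), the negative parts of the $R_k$ are bounded by a geometric series. Their total $\sum_kR_k$ is the remainder of one wide band, so it is bounded above. Hence

$$\sum_k|R_k|\le C'\tag{7}$$

for all $\sigma$ and $N$. The same holds for bands of any other fixed ratio. This has five consequences.

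First, the exponent is one. The window contains about $2\log_2(F_u/\sigma)$ octaves, and at most $C'P_0/(\epsilon A\ln2)$ of them deviate from $A\ln2$ by a relative amount greater than $\epsilon$. The ratio $P_0/A$ is at most $3$ for a local signal and at most $3N$ for the avalanche signal. After a bounded number of the lowest octaves is dropped, the logarithms of the octave powers also have summable deviations. A least-squares fit therefore gives, at fixed weights,

$$\alpha=1+O\big(\ln^{-2}(F_u/\sigma)\big).\tag{8}$$

The dependence of $\alpha$ on $\beta$ reported in Ref. [5] thus disappears as $\sigma\to0$.

Second, the law is a lower bound in *every* octave with $f_-\ll f\le f_+$. Interactions can add a bounded total amount of power, but they cannot remove the $1/f$ noise. If the coupling is also weak, Eq. (6) leaves no exceptional octaves in $f_-\ll f\ll f_+$.

Third, the local spectra add up. Applying Eq. (7) to $X_i$, $X_j$, and $X_i+X_j$ shows that the real part of the cross-spectrum of two different sites is absolutely summable over octaves, uniformly in $\sigma$ and $N$. This gives a precise form to the superposition rule that DS checked numerically.

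Fourth, the lower cutoff $f_-$ is sharp, since only a bounded power lies below it. Nevertheless, $f_+/f_-=F_u^2/2\sigma^2$ is unbounded. Positivity of the thresholds does not limit the width of the window, as had been suggested in Ref. [5].

Fifth, bulk dissipation is not necessary. The theorem covers the conservative open lattice at each fixed $L$. This is compatible with the loss of the $1/f$ range seen by DS at fixed $\sigma$, because the constants depend on $u$.

The mechanism can be outlined as follows. Counted per toppling, a threshold is uniformly distributed, whatever the neighbors do. A site with a small threshold $\theta$ topples at a rate close to $v/\theta$, because almost all of its cycles are completed between two kicks from its neighbors. It spends a fraction of time $\rho\theta\,d\theta/vF_u$ near this value and remembers it for a time $\theta^3/v\sigma^2$. Averaging over a time $T$ thus smooths out thresholds below $\lambda=(v\sigma^2T)^{1/3}$, and the mean square of the averaged rate is about

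$$\int_\lambda^{F_u}\Big(\frac v\theta\Big)^2\frac{\rho\,\theta\,d\theta}{vF_u}=\frac{\rho v}{3F_u}\ln\frac1{f_-T}.\tag{9}$$

This is the logarithm produced by $S=\rho v/6F_u|f|$.

This picture would fail if small thresholds at different sites tended to occur together. They are not independent, since each site changes the pace of the others. The main step of the proof shows that such coincidences are rare enough at any coupling.

For an isolated site, the mechanism is due to Kaulakys and Meškauskas [7]. The window $f_-\ll f\ll f_+$ was estimated in Ref. [8] by freezing the interevent time, an approximation that gives three times the amplitude in Eq. (4). The formula of Kaulakys and Alaburda for the diffusion limit [9, Eq. (18)] agrees with ours at $\beta=0$, where $A=v^2/3F_u^2$ for one site. The role of scale invariance is emphasized in Ref. [10]. What is new here is the law for the interacting system, with controlled errors.

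In conclusion, a diffusing threshold produces $1/f$ noise with exponent exactly one and a known amplitude on any finite network satisfying Eq. (3). The result is asymptotic. We have not evaluated $C$ and $c$, and we make no quantitative claim for the parameters simulated in Ref. [5]. Two questions remain open. One is whether the bounded excess power inside the window vanishes as $\sigma\to0$ at fixed coupling. The other is whether the relative error for the avalanche signal can be made independent of $N$, as it is for local signals.

## Appendix: Proof of the spectral law

We set $v=F_u=1$, $\sum_i|w_i|=1$, $a=\sum_iw_i^2\rho_i$, and $\kappa=u-1$. Constants $C$ and $0<c\le1$ may change from line to line and depend only on upper bounds for $u$ and $z$. Constants $C_p$ also depend on $p$. For $T\ge1$ put

$$\lambda=\min\{1,(\sigma^2T)^{1/3}\},\qquad b=\sigma^{2/3}\le\lambda .$$

Let $N_i(I)$ count the topplings of site $i$ in a time interval $I$, and let $A_i=N_i(0,T]/T$. A *cycle* runs from one toppling of a site to its next. A cycle with threshold $\theta$ lasts at most $\theta$. It lasts exactly $\theta$ unless it is *kicked*, i.e., unless the site receives stress from a neighbor.

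*Bounds for one site.* Let $D_i$ be the stress discharged by site $i$ in a closed interval of length $t$. Stresses are at most $1$ before the interval and are never negative. Hence $D_i\le1+t+\sum_jB_{ij}D_j$, and

$$D_i\le u(1+t).\tag{A1}$$

This also holds for any finite initial part of the toppling sequence. Each toppling discharges at least its threshold, and the sum of successive thresholds diverges almost surely. So only finitely many topplings occur in finite time.

Fix a site and a reference instant, which is either time $0$ or one of its topplings, and condition on the past. Its current and future thresholds can be written as $\theta_k=\operatorname{fold}(x+\sigma\zeta(k))$, where $x=\theta_0$ and $\zeta$ is a standard Brownian motion. Let $n_*$ be the first $n$ with $\theta_0+\dots+\theta_{n-1}>u(1+T)$, and put $\Delta=\sigma\max_{s\le n_*}|\zeta(s)|$. By Eq. (A1), the site topples fewer than $n_*$ times in the following time $T$.

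**Lemma 1.** *For $p\ge2$, the conditional $L^p$ norms satisfy $\|n_*\|_p\le C_pT/(x+\lambda)$. If $\sigma^2T\le1$, then also $\|\Delta\|_p\le C_p\lambda$.*

*Proof.* Use blocks of $n_0=\lceil\lambda^2/\sigma^2\rceil\le2T/\lambda$ steps. From any starting point, $\theta_k$ has density at most $C/\lambda$ for $k\ge n_0/2$. So with probability at least $1/2$, half of the thresholds in the second half of a block exceed $c\lambda$. The number of blocks needed is therefore dominated by a sum of $\lceil CT/\lambda n_0\rceil$ geometric variables. This gives $\|n_*\|_p\le C_pT/\lambda$.

If $x>\lambda$, the walk stays above $x/2$ for $\lfloor2u(1+T)/x\rfloor+1$ steps, except with probability $2e^{-c(x/\lambda)^3}$. The Cauchy-Schwarz inequality then gives $\|n_*\|_p\le C_pT/x$. Finally, the Burkholder-Davis-Gundy inequality [14] gives $\|\Delta\|_p\le C_p\sigma\|n_*\|_{p/2}^{1/2}\le C_p\lambda$. ∎

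*Stationary averages.* Let $\langle\Phi\rangle_i$ be the expected sum of $\Phi$ over the topplings of site $i$ in a unit time, so that $\langle1\rangle_i=\rho_i$. A condition after a semicolon restricts the sum. Seen from such a toppling:

- $\theta_0$ is the threshold just drawn;
- $t_n$ is the time to the $n$th following toppling of $i$;
- $n(t)=\#\{n\ge1:t_n\le t\}$;
- $k(T)$ is the number of topplings of neighbors of $i$ in $[0,T]$.

At most $k(T)$ of the first $n(T)$ cycles are kicked.

By stationarity, the thresholds discarded and those drawn in a unit time have the same mean measure. This measure is thus invariant under Eq. (2), and hence uniform:

$$\langle g(\theta_0)\rangle_i=\rho_i\int_0^1g(x)\,dx.\tag{A2}$$

Since $1=\langle t_1\rangle_i\le\langle\theta_0\rangle_i=\rho_i/2$, we have $\rho_i\ge2$. Equation (A1) with $t\to\infty$ gives $\rho_i\le2u$. Also,

$$\Pr(\theta_i(0)\le x)=\langle t_1;\theta_0\le x\rangle_i\le ux^2 .\tag{A3}$$

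So $U_i=1/(\theta_i(0)+b)$ has bounded moments of every order below $2$.

*Bounds for two sites.*

**Lemma 2.** *There is $\varepsilon\in(0,1/2]$ such that, for all $i\ne j$, $T\ge1$, and $0<y\le1$,*

$$E(U_iU_j)^{1+\varepsilon}+E(A_iA_j)^{1+\varepsilon}\le C,\tag{A4}$$

$$\langle N_j[-T,T];\theta_0\le y\rangle_i\le CTy^\varepsilon .\tag{A5}$$

*Proof.* We use a radial test function, as in barrier arguments for elliptic operators with bounded coefficients [15]. Put

$$G(x)^2=\sin^2(\pi x/2)+b^2,\qquad\psi(x,x')^2=G(x)^2+G(x')^2 .$$

These functions are smooth and unchanged by folding. For $0<\gamma\le1/2$ and $s=\sin(\pi x/2)$,

$$\frac{4\,\partial_x^2\psi^{1-\gamma}}{\pi^2(1-\gamma)}=\frac{\psi^2-(1+\gamma)s^2(1-s^2)-2s^2\psi^2}{\psi^{3+\gamma}}\ge\frac{G(x')^2-\gamma G(x)^2}{\psi^{3+\gamma}}-4 .$$

Take $T=1$ and write $N_i=N_i(0,1]$. At each toppling of $i$ or $j$, run the Brownian motion of that site for one unit while the other is held fixed. Simultaneous topplings are treated in turn. By stationarity, the mean of $\psi^{1-\gamma}(\theta_i,\theta_j)$ does not change over $(0,1]$. Itô's formula therefore gives

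$$EI_+\le\gamma EI_-+4(\rho_i+\rho_j).\tag{A6}$$

Here $I_+$ is the integral of $G(x')^2\psi^{-3-\gamma}$ over the $N_i$ units in which $x$ moves, plus the same term with the sites exchanged. The quantity $I_-$ has $G(x)^2$ in place of $G(x')^2$.

Condition on the state at time $0$, and let $G_i,G_j,\psi_0$ be the initial values. Since $G\ge b$ and $|G'|\le2$, each of these quantities changes by at most a factor $\xi=1+2(\Delta_i+\Delta_j)/b$. All conditional moments of $\xi$ are bounded by Lemma 1.

The $N_i+1$ cycles that meet $(0,1]$ each last at most $\xi G_i$, and $N_i\ge1$. Hence $N_i\ge1/(2\xi G_i)$, and

$$I_+\ge\frac{G_j^2/G_i+G_i^2/G_j}{2\xi^7\psi_0^{3+\gamma}}\ge\frac1{2\xi^7\psi_0^{2+\gamma}},\qquad I_-\le\xi^6\,\frac{G_i^2N_i+G_j^2N_j}{\psi_0^{3+\gamma}} .$$

Lemma 1 gives $\|N_i\|_2\le C/G_i$. Using Jensen's inequality for $I_+$ and Cauchy-Schwarz for $I_-$, we find

$$EI_+\ge c\,E\psi_0^{-2-\gamma},\qquad EI_-\le C\,E\psi_0^{-2-\gamma},$$

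with constants independent of $\gamma$. These expectations are finite because $\psi_0\ge b$. For a small fixed $\gamma$, Eq. (A6) now yields $E\psi_0^{-2-\gamma}\le C$.

Thus $\min(U_i,U_j)\le C/\psi_0$ has a bounded moment of order $2+\gamma$, while $\max(U_i,U_j)$ has bounded moments of all orders below $2$. Hölder's inequality bounds the first term in Eq. (A4). The second follows because $\|A_i\|_p\le C_pU_i$ conditionally, by Lemma 1.

For Eq. (A5), use the window $(0,3T]$. Let $A_i^y\le A_i$ count only the topplings that draw a threshold at most $y$, so that $EA_i^y=\rho_iy$. The left side of Eq. (A5) is at most $9T\,E[A_i^yA_j]$. Splitting at $A_j=y^{-1/2}$ and using Eq. (A4) gives

$$E[A_i^yA_j]\le\rho_iy^{1/2}+C\Pr(A_j>y^{-1/2})^{\varepsilon/(1+\varepsilon)}\le Cy^{\varepsilon/(2+2\varepsilon)} .$$

Decreasing $\varepsilon$ completes the proof. ∎

*Counting the topplings of one site.* Let $\tau(s)=\int_0^s|x+\sigma\zeta(s')|\,ds'$, and let $m(t)$ be its inverse, with $m(t)=0$ for $t\le0$. Put $\lambda_t=(\sigma^2t)^{1/3}$. By Brownian scaling, $m(t)$ has the law of $(t/\lambda_t)\tilde m$, where $\tilde m$ is $m(1)$ for $\sigma=1$ and starting point $y=x/\lambda_t$.

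The block argument of Lemma 1 bounds all moments of $\tilde m$ uniformly in $y$. For $y\ge2$ we have $1/(y+1)\le\tilde m\le1/(y-1)$, unless $|\zeta|$ reaches $1$ before $s=2/y$. That event has probability at most $2e^{-y/4}$. Hence $h(y)=E\tilde m$ is bounded and equals $1/y+O(y^{-2})$. For an absolute constant $c_0$ and any $\ell\ge\lambda_t$, it follows that

$$\int_0^\ell Em(t)\,dx=J(t)+O(t\lambda_t/\ell),\qquad J(t)=t\,[\ln(\ell/\lambda_t)+c_0].\tag{A7}$$

From now on, let

$$\delta=\varepsilon/8,\qquad\ell=\lambda^{1-\delta},\qquad e(T)=(\sigma^2T)^c+T^{-c}+\kappa^c .$$

**Lemma 3.** *If $\lambda$ is below a small constant, then for $0<t\le T$,*

$$\langle n(t);\theta_0\le\ell\rangle_i=\rho_iJ(t)+O(T\lambda^c),\tag{A8}$$

$$\langle\#\{1\le n\le n(t):\theta_n\le\ell\};\theta_0>\ell\rangle_i=O(T\lambda^c),\tag{A9}$$

$$\langle n(t);\theta_0>\ell\rangle_i=\rho_it\ln(1/\ell)+O(Te(T)).\tag{A10}$$

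*Proof.* Let $x\le\ell$, $M=\lceil T\lambda^{-1-\delta}\rceil$, and $r=T\lambda^\delta$. Consider four conditions:

(a) $n_*\le M$ and $m(2T)\le M$;

(b) $\sigma\max_{s\le M}|\zeta(s)|\le\ell$;

(c) $\sigma\sum_{k<M}\max_{k\le s\le k+1}|\zeta(s)-\zeta(k)|\le r/2$;

(d) $k(T)\le r/4\ell$.

Each of (a)-(c) fails with probability at most $C_p\lambda^p$, for every $p$. For (a) this follows from the moment bounds. For (b), note that $\sigma\sqrt M\le2\lambda^{1-\delta/2}$. For (c), the $L^p$ norm of the left side is at most $C_p\sigma M\le C_pT\lambda^{1/2-\delta}$, since $\sigma\le\lambda^{3/2}$. By Cauchy-Schwarz, these failures contribute $O(T\lambda)$ to the averages of $n(t)$ and $m(t\pm r)$.

Under (a)-(c), the thresholds stay below $2\ell<1$, and $|\tau(n)-\sum_{k<n}\theta_k|\le r/2$ for $n\le M$. Since $t_n\le\sum_{k<n}\theta_k$, we get $n(t)\ge m(t-r)-1$. If (d) also holds, kicks shorten the first $n(T)$ cycles by at most $2\ell k(T)\le r/2$ in total. Then $n(t)\le m(t+r)$.

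By Markov's inequality and Eq. (A5), the event that (a) holds but (d) fails contributes at most

$$M\,\frac{4\ell}r\,\langle k(T);\theta_0\le\ell\rangle_i\le CT\lambda^{\varepsilon(1-\delta)-3\delta}\le CT\lambda^c .$$

Shifting $t$ by $r$ changes $J$ by $O(r\ln(1/\lambda))$, where $J(t)=0$ for $t\le0$. Equations (A2) and (A7) now give Eq. (A8).

Next let $x>\ell$. The count in Eq. (A9) is at most $n_*$, and it vanishes unless $\Delta\ge x-\ell$. By Lemma 1, its conditional mean is at most $C(T/\ell)\min\{1,\lambda^2/(x-\ell)^2\}$. The integral over $x$ is $O(T\lambda^\delta)$.

For Eq. (A10), suppose first that $\Delta\le x/2$. Counting unkicked cycles, or using Eq. (A1), gives

$$\frac t{x+\Delta}-1\le n(t)\le\frac t{x-\Delta}+Z,\qquad Z=\min\Big\{k(T),\frac{2(\kappa T+u)}x\Big\}.$$

If $\Delta>x/2$, then $|n(t)-t/x|\le(n_*+T/x)\,2\Delta/x$. By Lemma 1, the conditional mean of $|n(t)-t/x|$ is therefore at most $1+CT\lambda/x^2+EZ$. The first two terms integrate over $x>\ell$ to $O(1+T\lambda^\delta)$. For the third, split at $x=y=\min\{1,\kappa+1/T\}$ and use Eq. (A5):

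$$\langle Z\rangle_i\le CTy^\varepsilon+C(\kappa T+1)\ln(1/y)\le CT(\kappa+1/T)^\varepsilon .\qquad∎$$

*The lower bound.* Let $Q(t)=\sum_{i,j}w_iw_j\langle N_j[-t,t]\rangle_i$ be the weighted pair count. By the spectral theorem for stationary random measures [16], there is a nonnegative symmetric measure $\mu$ such that

$$\int\hat\varphi\,d\mu=-\int_0^\infty\varphi'(t)Q(t)\,dt\tag{A11}$$

for even Schwartz functions $\varphi$, where $\hat\varphi(f)=\int\varphi(t)e^{-2\pi ift}dt$. Away from $f=0$, $\mu$ is the power spectrum. Put $\nu=\mu-(a/6)\,df/f$ on $f>0$. We claim that

$$\nu(f_1,f_2]\ge-C(\sigma^2/f_1)^c\qquad(0<f_1<f_2\le1/2).\tag{A12}$$

By summing over octaves, it suffices to treat $f_2\le2f_1$. We may also assume that $\sigma^2/f_1$ is small, since otherwise the claim follows from $\mu\ge0$.

Call a toppling *low* if it draws a threshold at most $\ell$. Deleting all low topplings leaves a stationary signal with its own spectrum $\mu^>\ge0$. The difference $\mu-\mu^>$ obeys Eq. (A11) with $Q$ replaced by $Q^<$, which counts only pairs with at least one low member.

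For $t\le T$, the terms of $Q^<$ with $i\ne j$ are $O(T\ell^\varepsilon)$ by Eq. (A5). For $i=j$, identical pairs contribute $\rho_i\ell$. The two time orders of distinct pairs contribute equally, by stationarity. So Eqs. (A8) and (A9) give

$$|Q^<(t)-2aJ(t)|\le CT\lambda^c\qquad(t\le T).\tag{A13}$$

For $t>T$, Lemma 1 gives $\langle N_j[-t,t]\rangle_i\le Ct/\lambda^2$. The left side of Eq. (A13) is then at most $Ct^2/T\lambda^2$.

With $c$ as in Eq. (A13), choose

$$\lambda=(\sigma^2/f_1)^{1/(3+2c/5)},\qquad\omega=\lambda^{c/5},\qquad T=1/\omega^2f_1 .$$

Then $\lambda^3=\sigma^2T$, as required. Let $\hat\varphi$ be a smooth even function with values in $[0,1]$. It is supported in $f_1<|f|<f_2$ and equals $1$ except within $\omega f_1$ of the endpoints. (If the band is narrower than $2\omega f_1$, the claim is trivial.) We can arrange that $|\varphi'(t)|\le C_pf_1^2(1+\omega f_1|t|)^{-p}$ for every $p$.

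Replacing $Q^<$ by $2aJ$ in Eq. (A11) then costs at most

$$C\omega^{-4}\lambda^c+C_p\,\omega^{p-4}\lambda^{-2}\le C\omega ,$$

for a sufficiently large fixed $p$. We have $\int\varphi=0$, and the Fourier transform of $\ln|t|$ is $-1/2|f|$ away from zero. Therefore

$$-2a\int_0^\infty\varphi'J\,dt=-\frac a3\int_{-\infty}^\infty\varphi(t)\ln|t|\,dt=\frac a6\int_{-\infty}^\infty\frac{\hat\varphi(f)}{|f|}\,df .$$

Since $\mu^>\ge0$, it follows that

$$2\mu(f_1,f_2]\ge\int\hat\varphi\,d(\mu-\mu^>)\ge\frac a3\ln\frac{f_2}{f_1}-C\omega .$$

This proves Eq. (A12), which contains the lower bound in Eq. (6).

*The upper bound.* With $\operatorname{sinc}x=\sin x/x$, the mean square of the averaged signal is

$$V(T)=E\Big(\sum_iw_iA_i\Big)^2=\frac1{T^2}\int_0^TQ(t)\,dt=\int\operatorname{sinc}^2(\pi fT)\,d\mu .$$

We show that, for all $T\ge1$,

$$V(T)=\frac a3\ln\frac1{\sigma^2T}+V_0+O(e(T)),\tag{A14}$$

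where $V_0=(c_0+\tfrac16)a+\sum_{i\ne j}w_iw_jE[U_iU_j]$. This constant does not depend on $T$ and is bounded by Eq. (A4).

If $\lambda$ is not small, Lemma 1 gives $V(T)\le C$, and Eq. (A14) is immediate. With $T=1/2\sigma^2$, the same bound gives $P(0,f_-)\le C$.

If $\lambda$ is small, Eqs. (A8) and (A10) give

$$\langle N_i[-t,t]\rangle_i=\rho_i+2\langle n(t)\rangle_i=2\rho_it\,[\ln(1/\lambda_t)+c_0]+O(Te(T)).$$

Integration over $t$ yields the diagonal terms of Eq. (A14).

For $i\ne j$, consider the event that both initial thresholds exceed $\lambda^{1/2}$ and that $\Delta_i,\Delta_j\le\lambda^{3/4}$. By Eq. (A3) and Lemma 1, it fails with probability at most $C\lambda^{1/4}$. On this event,

$$\frac T{\theta_i(0)+\Delta_i}-1\le TA_i\le\frac{u(1+T)}{\theta_i(0)-\Delta_i},$$

so $A_i/U_i=1+O(\lambda^{1/4}+\kappa+1/T)$, and likewise for $j$. On the complement, apply Hölder's inequality with Eq. (A4). This gives $E[A_iA_j]=E[U_iU_j]+O(e(T))$ and proves Eq. (A14).

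Now fix $\sigma^2\le f_1<f_2\le1/2$ and put $e_*=(\sigma^2/f_1)^c+f_2^c+\kappa^c$. Let $T_1=1/2f_2$, and let $T_2\le2/f_1$ be the least integer multiple of $T_1$ with $T_2\ge1/f_1$. The kernel

$$g(f)=\operatorname{sinc}^2(\pi fT_1)-\operatorname{sinc}^2(\pi fT_2)$$

is nonnegative because $|\sin nx|\le n|\sin x|$. It vanishes at $0$ and is at least $3/\pi^2$ on $[f_1,f_2]$. Frullani's integral gives $\int_0^\infty g\,df/f=\ln(T_2/T_1)$. Hence Eq. (A14) implies $\int_0^\infty g\,d\nu=O(e_*)$. The range $f>1/2$ contributes at least $-Cf_2^2$, because $\mu\ge0$. Thus

$$\int_{(0,1/2]}g\,d\nu\le Ce_* .$$

Define $H(f)=\sup_{f\le f'\le1/2}\{-\nu(f,f']\}$. By Eq. (A12), $0\le H(f)\le C(\sigma^2/f)^c$. For $f<f'$ we have $H(f)\ge H(f')-\nu(f,f']$, so the measure $\tilde\nu=\nu-dH$ is nonnegative on $(0,1/2]$.

Integrate by parts, using $H(1/2)=0$ and $g=O(f^2)$ at zero:

$$\frac3{\pi^2}\,\tilde\nu(f_1,f_2]\le\int g\,d\tilde\nu=\int_{(0,1/2]}g\,d\nu+\int_0^{1/2}g'H\,df\le Ce_*+C(\sigma^2T_2)^c .$$

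The last term uses $\int_0^\infty|(\operatorname{sinc}^2)'(x)|\,x^{-c}dx<\infty$. Finally, $\nu(f_1,f_2]\le\tilde\nu(f_1,f_2]+H(f_2)\le Ce_*$. This is the upper bound in Eq. (6).

*Existence of a stationary state.* Here $\sigma$ and $N$ are fixed. Consider the Markov chain whose step is to drive until some site is unstable, if none is, and then to perform one parallel update. Started from a stable state, it stays in a compact set by Eq. (A1).

Site $j$ topples in the next step exactly when

$$\theta_j\le y_j=F_j+\max\{0,\min_{k\ne j}(\theta_k-F_k)\}.$$

The transition kernel is therefore weakly continuous except at ties $\theta_j=y_j$. For $N=1$ there are none.

During a cycle of $j$, the values $y_j$ form an initial segment of the sequence that would result if $j$ never toppled. That sequence is independent of the threshold drawn for the cycle. Only steps that start within one time unit matter, and their mean number is bounded by the argument of Lemma 1. The drawn threshold has a bounded density. So the mean number of steps per cycle with $|\theta_j-y_j|<\epsilon$ is $O(\epsilon)$.

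Every weak limit of the Cesàro averages of the chain thus gives no mass to ties, and is invariant. Its mean step duration is at most $1$, and it is positive because avalanches terminate. Weighting the steps by their durations gives a stationary state in continuous time. This completes the proof of the theorem. ∎
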